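# Sharp bound on the graviton splitting of stable $f(R,T)$-branes with Gauss-Bonnet gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the Gauss-Bonnet term can split the graviton zero mode $H$ of a symmetric thick brane in the theory $f(R,T)+\alpha G$ without destabilizing it. We derive the quadratic action for tensor, vector and scalar perturbations, and find that the scalar mode carried by $f_R$ imposes a new no-ghost condition. For $f=R+\beta T$, a split zero mode always comes with a ghost. For $f_{RR}\neq0$, the zero mode of a ghost-free brane is largest at the center if $\alpha\le0$, and obeys $H\le\Gamma H(0)$ if $\alpha>0$. Here $\Gamma$ is a pure number, $1.18<\Gamma<1.25$, which does not depend on $f$, on the source potential or on the size of $\alpha$. The constant is optimal: it is approached by branes that are linearly stable in all three sectors. We also give an exact sine-Gordon brane, with $f$ a quadratic polynomial, that is both split and stable.

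## I. Introduction

Modified theories of gravity are widely used in braneworld models, where our universe is a domain wall in a warped five-dimensional bulk [1,2]. One motivation is that new terms in the action can give the wall an internal structure. The same terms can also introduce ghosts and tachyons, so it matters which structures are compatible with stability.

Among these theories is $f(R,T)$ gravity [3], where $T$ is the trace of the stress-energy tensor. Its branes were studied in a scalar-tensor representation in Ref. [4]. Lobão, Rosa and Bazeia [5] added a Gauss-Bonnet term $\alpha G$ and obtained a condition for stability under tensor perturbations. They found numerically that, for large enough $\alpha$, the graviton zero mode splits into two peaks.

Other work has covered parts of the stability problem. Scalar perturbations were treated for $f(R,T)$ linear in $R$ [6], for $f(R)$ branes in the Einstein frame [7], and for Einstein-Gauss-Bonnet branes [8]. Studies of multi-kink Gauss-Bonnet branes [9] and of quasinormal modes in $f(R)$ and $f(R,T)$ gravity [10,11] deal with tensor perturbations. In particular, Ref. [10] finds numerically that the sharp resonances of an $f(R)$ model occur only outside its ghost-free region. We know of no treatment of the brane's scalar sector with both a dynamical $f_R$ and a Gauss-Bonnet term, and of no bound on the splitting.

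In this paper we supply both. By a *brane* we mean a solution that is smooth for all real $y$, with the warp function $A$ and $f_R$ even, a kink $\phi'>0$, and $A'\to-k<0$ as $y\to\infty$. It is *ghost-free* if the kinetic terms of all modes are positive, which is condition (22) below. It is *linearly stable* if, in addition, it has no normalizable perturbation with negative or complex four-dimensional mass squared. With $H$ the zero mode of Ref. [5], we prove the following.

1. If $f_R$ is constant, as for $f=R+\beta T$, then $H$ decreases with $|y|$ unless there is a ghost.
2. Let the brane be ghost-free, with $f_{RR}\ne0$ on it. If $\alpha\le0$, then $H(y)<H(0)$ for $y\neq0$. If $\alpha>0$, then
$$H(y)\le\Gamma\,H(0),\qquad 1.18<\Gamma<1.25,\tag{1}$$
where $\Gamma$ is defined by a parameter-free differential equation in Sec. IV B.
3. For every $\alpha>0$ there are linearly stable branes with $\max H/H(0)$ arbitrarily close to $\Gamma$, and with arbitrarily many peaks.

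Section II gives the field equations and proves the first statement. Section III introduces the scalar-tensor variables, and Sec. IV constructs the models. Section V proves their stability and the bound, and Sec. VI closes the paper. We use the signature $(-,+,+,+,+)$ and write $R$ for *minus* the usual Ricci scalar, so that $R$, $T$, $f$ and $\alpha$ agree with Ref. [5].

## II. Field equations

The action is
$$S=-\frac1{2\kappa}\int d^5x\sqrt{-g}\,\big[f(R,T)+\alpha G+\kappa(\partial\phi)^2+2\kappa V(\phi)\big],\qquad T=\tfrac32(\partial\phi)^2+5V.\tag{2}$$
The overall sign gives positive energy in the limit $f=R$, $\alpha=0$. For the metric $ds^2=e^{2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2$ one has $R=20A'^2+8A''$. We write $\psi=f_R$, $\chi=f_T$ and
$$a=\psi+4\alpha A'^2,\qquad b=a+4\alpha A'',\qquad Z=\kappa+\tfrac32\chi,\qquad \rho=Z\phi'^2 .$$
The field equations [5] are
$$\rho=-3aA''+A'\psi'-\psi'',\tag{3a}$$
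$$(Z\phi')'+4A'Z\phi'=\big(\kappa+\tfrac52\chi\big)V_\phi,\tag{3b}$$
$$f=8(A'^2+A'')\psi-8A'\psi'-24\alpha A'^4+(\kappa+3\chi)\phi'^2-2\kappa V.\tag{3c}$$

The tensor equation of Ref. [5] follows from
$$2\kappa\mathcal L_T=-\tfrac14\big[e^{4A}a\,(h_{\mu\nu}')^2+e^{2A}b\,(\partial_\lambda h_{\mu\nu})^2\big].\tag{4}$$
The graviton has positive energy when $a>0$ and $b>0$, and then all tensor modes have $m^2\ge0$. In the Schrödinger form of the equation, with $dz=e^{-A}dy$, the zero mode is
$$H=e^{3A/2}\sqrt a .\tag{5}$$

### A. Special case

Let $\psi$ be constant. Then $a'=2A'(b-a)$, and
$$\rho=-3aA'',\qquad (H^2)'=e^{3A}A'\,(a+2b).\tag{6}$$
Positive kinetic terms require $a,b,\rho>0$. The first relation then gives $A'<0$ for $y>0$, and the second shows that $H$ decreases. This proves statement 1.

For the sine-Gordon brane of Ref. [5] with $f=R+\beta T$, one has $A''(0)=-\kappa^2/(3Z)$. The center of $H$ becomes a minimum for $\alpha>9Z/(8\kappa^2)$, whereas $b(0)$ is already negative for $\alpha>3Z/(4\kappa^2)$. The ghost thus appears at two thirds of the coupling needed for splitting.

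## III. Scalar-tensor representation

From now on $f_{RR}\neq0$ on the brane. It is enough to make the Legendre transformation in $R$. With $P(\psi,T)=\psi R-f$, so that $P_\psi=R$ and $P_T=-\chi$, the Lagrangian becomes
$$2\kappa\mathcal L=\sqrt{-g}\,\big[-\psi R+P(\psi,T)-\alpha G-\kappa(\partial\phi)^2-2\kappa V\big].\tag{7}$$

To put Eq. (3a) in first-order form, we define
$$v=-A',\qquad t=3v-\frac{\psi'}a,\qquad \sigma=1-\frac ba,\qquad J=2\ln\frac{H}{H(0)} .$$
These definitions and Eq. (3a) give
$$4\alpha v'=\sigma a,\qquad a'=a\,[(3+2\sigma)v-t],\qquad t'=(3v-t)\,[(4+2\sigma)v-t]+\frac\rho a,\tag{8}$$
together with $J'=2\sigma v-t$ and $v(0)=t(0)=0$. In particular, $aJ''=8\alpha A''^2-\rho$ at $y=0$. The center is therefore a strict quadratic minimum of $H$ exactly when
$$8\alpha A''(0)^2>\rho(0).\tag{9}$$

When $\alpha>0$, rescaling the metric, $\phi$, $V$ and $f$ sets $\kappa=4\alpha=1$. We use these units for all statements about $\alpha>0$. Where $v>0$, let $X=v^2/a$, $\tau=t/v$ and $r=\rho/(av^2)$, and let a dot denote $v^{-1}d/dy$. Then
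$$\dot X=2\sigma-X(3+2\sigma-\tau),\qquad \dot\tau=(3-\tau)(4+2\sigma-\tau)-\frac{\sigma\tau}X+r,\qquad \dot J=2\sigma-\tau.\tag{10}$$

We also need to recover $f$ from a background. Suppose that Eqs. (3a) and (3b) hold, and that along the solution $R$, $\psi$ and $\chi$ are smooth functions $R_0(T)$, $\psi_0(T)$ and $\chi_0(T)$. Call the right-hand side of Eq. (3c) $f_0(T)$. Differentiating it and using Eqs. (3a) and (3b) gives $f_0'=\psi R'+\chi T'$. Hence, for any constant $M>0$, the background solves the theory with
$$f(R,T)=f_0(T)+\psi_0(T)\,[R-R_0(T)]-\frac{[R-R_0(T)]^2}{2M}.\tag{11}$$
The corresponding potential is $P=\psi R_0-f_0-\frac M2(\psi-\psi_0)^2$.

## IV. Specific models

### A. Model A

Let $s=\operatorname{sech}^2y$, and take
$$A=-2\ln\cosh y,\qquad \phi=\sqrt{30}\,\arcsin(\tanh y),\qquad V=99\cos^2\!\big(\phi/\sqrt{30}\big),$$
$$\psi=7-\tfrac92s,\qquad \chi=\tfrac45-\tfrac43s .$$
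Then $R=80-96s$, $T=540s$, and
$$a=11-\tfrac{17}2s,\qquad b=11-\tfrac{21}2s,\qquad Z=\tfrac{11}5-2s,\qquad \rho=66s-60s^2.\tag{12}$$
Both sides of Eq. (3a) equal $66s-60s^2$. After multiplication by $\phi'$, both sides of Eq. (3b) equal $(660s-594)\,s\tanh y$. With $\hat T=T/540$, Eq. (11) becomes the polynomial
$$f=-432+792\,\hat T-576\,\hat T^2+\big(7-\tfrac92\hat T\big)R-\frac{(R-80+96\hat T)^2}{2M}.\tag{13}$$
The zero mode is given by $H^2=s^3(11-\frac{17}2s)$. It has a shallow minimum at the center and two peaks at $s=33/34$.

### B. Model B

The second model is a family that approaches the largest possible splitting. We first describe its limit, which we call the *extremal profile*. It is the solution of Eqs. (8) with $\sigma=1$ and $\rho=0$:
$$v'=a,\qquad a'=a(5v-t),\qquad t'=(3v-t)(6v-t),\qquad v(0)=t(0)=0,\quad a(0)=1 .\tag{14}$$
Let $y_*$ be the first positive zero of $J'=2v-t$, that is, the first point with $\tau=2$. We define
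$$J_*=J(y_*),\qquad \Gamma=e^{J_*/2}.$$

We now show that $y_*$ exists and estimate $\Gamma$. Near the origin $X\simeq y^2$ and $\tau\simeq6y^2$, so both increase. In Eqs. (10) with $\sigma=1$, we have $\partial\dot X/\partial\tau>0$ and $\partial\dot\tau/\partial X>0$. Therefore $\dot X$ and $\dot\tau$ stay positive.

The quantity $E=3\tau/X+4\tau-18$ vanishes at the origin and satisfies $\dot E=-3E/X+4\dot\tau$. It is thus positive. For $\tau\le2$ this means
$$X<\bar X(\tau)\equiv\frac{3\tau}{18-4\tau}\le\frac{3\tau}{10},\qquad \dot\tau<D(\tau)\equiv\tau^2-\tfrac{23}3\tau+12 .\tag{15}$$
If $\tau$ never reached 2, the orbit would converge to a fixed point. There $E=0$ and $D=0$, which is impossible because the roots $(23\pm\sqrt{97})/6$ of $D$ exceed 2. So $y_*$ exists.

On $(0,y_*]$ the profile is an increasing curve $X=X_e(\tau)$. Its endpoint has $X_e(2)>1/2$, because $\dot\tau=4-2/X>0$ there.

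Writing $J_*=\int(2-\tau)\,d\tau/\dot\tau$ and using Eq. (15) gives a lower bound on $J_*$. For an upper bound, write $J_*=\int(2-\tau)\,dX/[2-X(5-\tau)]$. This integrand decreases with $\tau$ when $X<2/3$, so the integral grows if the profile is replaced by the curve $X=\bar X(\tau)$. Thus
$$0.338<\int_0^2\frac{2-\tau}{D}\,d\tau<J_*<\int_0^2\frac{9(2-\tau)}{(9-2\tau)D}\,d\tau<0.441,\tag{16}$$
where the integrals are evaluated by partial fractions. This gives $1.18<\Gamma<1.25$ and $\Gamma^2>11/8$.

**The core.** Fix $j$ points in $(0,y_*)$ and a small $\delta>0$, and set $y_1=y_*+\delta$. Choose a smooth even function $\sigma(y)\in[0,1-\delta]$ that vanishes for $y\ge y_1$. On $[0,y_*]$ let it equal $1-\delta$, except in notches of total width $\delta$ around the $j$ points, where it dips to zero. Solve Eqs. (8) on $[0,y_1]$ with $\rho=\delta$ and $a(0)=1$.

As $\delta\to0$ the solution tends uniformly to the extremal profile, so $H(y_*)/H(0)\to\Gamma$. Also $\psi'(y_1)=a(3v-t)>0$ for small $\delta$. Since $J'=-t<0$ at the bottom of each notch, and $J'>0$ at fixed points between the notches, $H$ has at least $j$ peaks on each side.

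**The tail.** For $y\ge y_1$, $v$ equals a constant $k>0$, and Eq. (3a) reads $(e^{ky}\psi')'=-e^{ky}\rho$. Continue $\rho$ as a smooth, positive, nonincreasing function that is proportional to $e^{-2ky}$ for large $y$ and satisfies
$$\int_{y_1}^\infty e^{k(y-y_1)}\rho\,dy=\psi'(y_1).$$
This is possible because the integral can be given any positive value. Then $\psi'>0$ in the tail, and eventually $\psi(\infty)-\psi\propto e^{-2ky}$. In the whole space we have $0<b\le a$ and $\rho>0$.

**The source.** Take the constant $\chi=\frac25(\epsilon-1)$ with $\epsilon>0$ small, so that $Z=(2+3\epsilon)/5$. Set $\phi'=\sqrt{\rho/Z}$. Equation (3b) then fixes $V$, and for $y\ge0$
$$V'=\frac{\rho'-8v\rho}{2\epsilon},\qquad T'=\frac{3\rho'}{2Z}+5V'\le-\frac{20\,v\rho}{\epsilon}.\tag{17}$$
So $T$ decreases strictly for $y>0$, with $T''(0)<0$. Far away, $T$, $V$ and $\psi$ are linear in $e^{-2ky}\propto[\phi-\phi(\infty)]^2$, and $R$ is constant.

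It follows that $V(\phi)$, $R_0(T)$ and $\psi_0(T)$ are smooth up to the ends of their ranges. We extend them smoothly and define $f$ by Eq. (11). The ratios $\psi'/(v\rho)$ and $R'/(v\rho)$ are bounded and do not depend on $\epsilon$. Hence, uniformly in $y$,
$$\psi_T\equiv d\psi_0/dT=O(\epsilon),\qquad R_T\equiv dR_0/dT=O(\epsilon).\tag{18}$$

## V. Linear stability

### A. Absence of ghosts

We slice the bulk along $y$, with lapse $N$, shift $N^\mu$, induced metric $q_{\mu\nu}$ and extrinsic curvature $K_{\mu\nu}$. Hats denote intrinsic quantities with the usual sign conventions, and $\partial_\perp$ is the normal derivative. Using the known decomposition of the Gauss-Bonnet term [12], Eq. (7) is, up to total derivatives,
$$\begin{aligned}\frac{2\kappa\mathcal L}{N\sqrt{-q}}={}&\psi\big(\hat R+K^2-K^\mu_\nu K^\nu_\mu\big)+2K\partial_\perp\psi-2\hat\Box\psi+P-\kappa(\partial\phi)^2-2\kappa V\\&-\alpha\hat G-\alpha\,\delta^{\mu_1\cdots\mu_4}_{\nu_1\cdots\nu_4}K^{\nu_1}_{\mu_1}K^{\nu_2}_{\mu_2}\Big(\hat R^{\nu_3\nu_4}{}_{\mu_3\mu_4}-\tfrac13K^{\nu_3}_{\mu_3}K^{\nu_4}_{\mu_4}\Big).\end{aligned}$$

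Tensor perturbations give Eq. (4). Vector perturbations can be placed in a transverse shift, with $2\kappa\mathcal L_V=-\frac12e^{4A}a(\partial_\mu N_\nu)^2$. They have no mode with $m^2\neq0$.

For scalar perturbations we follow the method used in cosmology [13]. Take $q_{\mu\nu}=e^{2A+2\zeta}\eta_{\mu\nu}$, $N=1+n$ and $N^\mu=\partial^\mu B$, together with $\delta\psi$ and $\delta\phi$. Then
$$NK^\mu_\nu=(A'+\zeta'-\partial B\cdot\partial\zeta)\,\delta^\mu_\nu-\partial^\mu\partial_\nu B,\qquad \hat R=-6e^{-2A-2\zeta}\big[\Box\zeta+(\partial\zeta)^2\big].$$
By antisymmetry, the quadratic terms with four $x$-derivatives are total derivatives. Three groups of terms remain.

* Those without $x$-derivatives form the quadratic part $e^{4A}\mathcal Q$ of
$$L_0=e^{4A}\Big[\frac{12\psi A'^2+8A'\psi'-\kappa\phi'^2}{N}+\frac{8\alpha A'^4}{N^3}+N(P-2\kappa V)\Big],\qquad T=\frac{3\phi'^2}{2N^2}+5V .$$
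* Those linear in $B$ follow from $L_0$ on subtracting $\frac14\Box B+\partial B\cdot\partial\zeta$ from $A'$, $\partial B\cdot\partial\delta\psi$ from $\psi'$, and $\partial B\cdot\partial\delta\phi$ from $\phi'$.
* The others come from $N\sqrt{-q}\,\{[\psi-4\alpha(A'+\zeta')^2/N^2]\hat R-2\hat\Box\psi\}$ and from $-Ze^{2A}(\partial\delta\phi)^2$.

After integration by parts, a mode with $\Box=m^2$ has
$$2\kappa\mathcal L_S=e^{4A}\big(\mathcal Q-2m^2B\,\mathcal C\big)-m^2e^{2A}\mathcal K,\tag{19}$$
where
$$\mathcal C=3a\zeta'+atn+\delta\psi'-A'\delta\psi+Z\phi'\delta\phi,\qquad \mathcal K=6b\zeta^2+6an\zeta+6\zeta\delta\psi+2n\delta\psi-Z\delta\phi^2 .$$

A coordinate change $y\to y+\xi$ shifts $(\zeta,n,B,\delta\psi,\delta\phi)$ by $(A'\xi,\xi',e^{-2A}\xi,\psi'\xi,\phi'\xi)$. By Eq. (3a), $\mathcal C$ is invariant. Using $a'=\psi'+2A'(b-a)$, one finds to first order in $\xi$
$$\delta_\xi\int e^{2A}\mathcal K\,dy=-2\int e^{2A}\xi\,\mathcal C\,dy.\tag{20}$$
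This cancels the variation of the $B$ term in Eq. (19), as it must.

The field $B$ imposes $\mathcal C=0$. Wherever $t\neq0$ we may choose the gauge $\delta\psi=-3a\zeta$, in which this constraint gives $n$ algebraically in terms of $\zeta$ and $\delta\phi$. The part of $\mathcal Q$ quadratic in derivatives is $12a\zeta'^2+8\zeta'\delta\psi'-Y\delta\phi'^2$, with $Y=Z-\frac92\phi'^2P_{TT}$. The two-derivative part of the reduced action is therefore
$$-e^{2A}\big[6(3a-b)(\partial\zeta)^2+Z(\partial\delta\phi)^2\big]-e^{4A}\big[12a\zeta'^2+Y\delta\phi'^2\big].\tag{21}$$
Together with Eq. (4), this gives the conditions for the absence of ghosts and gradient instabilities:
$$0<b<3a,\qquad Z>0,\qquad Y>0 .\tag{22}$$
The inequality $b<3a$ is invisible in the tensor sector. In the variables of Sec. III, conditions (22) imply $a>0$, $\rho>0$ and $-2<\sigma<1$.

### B. Absence of tachyons

Since $\phi'>0$, the gauge $\delta\phi=0$ is regular everywhere, including the center. Put $\lambda=\zeta'-A'n$ and $\pi=\delta\psi'-A'\delta\psi-\psi'n$, so that $\mathcal C=3a\lambda+\pi$.

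In the expansion of $L_0$, the background equations reduce the terms with undifferentiated $\zeta$ to $-32e^{4A}A'\zeta'\delta\psi$ plus a total derivative. Collecting all terms gives
$$\mathcal Q=12a\lambda^2+8\lambda\pi-\mathcal M,\tag{23}$$
$$\mathcal M=\rho n^2-8A''n\,\delta\psi-\tfrac12\big(P_{\psi\psi}\delta\psi^2+2P_{\psi T}\delta\psi\,\delta T+P_{TT}\delta T^2\big),\qquad \delta T=-3\phi'^2n .$$
We show that, for the models of Sec. IV, stability follows from conditions (22) and the positivity of the algebraic form $\mathcal M$.

Suppose there is a normalizable mode with $m^2\notin[0,\infty)$. Far from the brane, the two fields in Eq. (21) obey the equations of massive scalars in AdS$_5$, up to corrections that vanish exponentially in $y$. The mode therefore decays exponentially in $z\sim e^{k|y|}/k$. Changes of gauge introduce at most powers of $z$, so all boundary terms vanish.

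For $m^2\ne0$ and $\mathcal C=0$, the equation for $\zeta$ is
$$(e^{4A}aB)'=e^{2A}(an+2b\zeta+\delta\psi),$$
and it keeps this form in every gauge. By Eq. (20), the integral $\mathcal N=-\int e^{2A}\mathcal K\,dy$ is gauge invariant on solutions. Here quadratic forms are read as Hermitian forms for complex amplitudes. We evaluate $\mathcal N$ in the gauge $B=0$, where $an=-2b\zeta-\delta\psi$:
$$\mathcal N=\int e^{2A}\Big[\frac{2b}{3a^2}|3a\zeta+\delta\psi|^2+\frac{2(3a-b)}{3a^2}|\delta\psi|^2+Z|\delta\phi|^2\Big]dy.\tag{24}$$
Under conditions (22), this is positive unless the mode is pure gauge.

Now return to the gauge $\delta\phi=0$. Multiply each equation of motion by the complex conjugate of its field, add the results, and integrate. With $\lambda=-\pi/(3a)$, we obtain
$$m^2\,\mathcal N=\int e^{4A}\Big[\frac{4}{3a}|\pi|^2+\mathcal M\Big]dy.\tag{25}$$
If $\mathcal M\ge0$, then $m^2$ is real and nonnegative, which is a contradiction.

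For the function (11), set $\omega=\delta\psi-\psi_T\,\delta T$ and $\chi_T=d\chi_0/dT$. Then
$$\mathcal M=c_1n^2+c_2\,n\omega+\tfrac M2\omega^2,$$
$$c_1=\rho+24A''\phi'^2\psi_T+\tfrac92\phi'^4(\chi_T-\psi_TR_T),\qquad c_2=3\phi'^2R_T-8A''.\tag{26}$$
This form is positive definite when $c_1>0$ and $2Mc_1>c_2^2$. That also implies $Y>0$, because $\mathcal M=Y\phi'^2n^2$ at $\delta\psi=0$.

In Model A, Eq. (12) gives $0<b<3a$ and $Z>0$. Moreover $\psi_T=-1/120$, $R_T=-8/45$ and $\chi_T=-1/405$, so that
$$c_1=66s-64s^2>0,\qquad c_2=0 .$$
The split brane of the theory (13) is therefore linearly stable for every $M>0$.

In Model B, $\chi_T=0$, and Eq. (18) gives $c_1=\rho\,[1+O(\epsilon)]$ uniformly. This is positive for small $\epsilon$. Since $c_2$ has compact support, $\mathcal M$ is positive definite for large $M$. This proves statement 3.

### C. Bound on the splitting

We now prove statement 2, using only $a>0$, $\rho>0$ and $-2\le\sigma\le1$. By symmetry it suffices to take $y\ge0$.

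The last of Eqs. (8) reads
$$t'=t\,[t-(7+2\sigma)v]+6(2+\sigma)v^2+\rho/a .$$
The last two terms have a positive sum, so $t>0$ for all $y>0$. Equations (8) also give the identities
$$(e^{3A}\psi)'=-e^{3A}(at-12\alpha v^3),\qquad (at-24\alpha v^3)'=\rho-4avt+12bv^2 .\tag{27}$$
In particular, $at-24\alpha v^3$ increases wherever $v<0$.

**The case $\alpha\le0$.** Where $v\ge0$, we clearly have $at-12\alpha v^3>0$. On an interval with $v<0$, the quantity $at-24\alpha v^3$ starts nonnegative and increases, which gives the same inequality. Hence $e^{3A}\psi$ decreases strictly, and
$$H^2\le e^{3A}\psi<H(0)^2 .$$

**The case $\alpha>0$.** Consider a maximal interval on which $v\ne0$, with left end $y_0$. We claim that
$$J\le J(y_0)+J_*\ \text{ on the interval},\qquad J\le J(y_0)\ \text{ at its right end, if it has one}.\tag{28}$$
Since $J'=-t\le0$ wherever $v=0$, the claim implies $J\le0$ at every zero of $v$. It then implies $J\le J_*$ everywhere, which is Eq. (1). We prove the claim in four steps.

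*Step 1: intervals with $v<0$.* These are bounded, because $v\to k>0$. Put $u=-v$. Then $\psi'=-a(t+3u)<0$, and $\psi=a>0$ at the right end, so $\psi>0$ throughout. By Eq. (27), $e^{3A}\psi$ decreases, and it equals $H^2$ at both ends. This gives the second part of the claim, and also $H^2\le H(y_0)^2/(1-X)$ with $X=u^2/a$.

Fix a point where $u=u_1$ and $a=a_1$. At later points with $u\le u_1$, we have $a=\psi+u^2\le a_1$. By Eq. (27) we also have $at\ge6(u_1^3-u^3)$. Therefore
$$t+3u\ge g(u)\equiv3u+6(u_1^3-u^3)/a_1 .$$
Set $g=0$ for $u>u_1$. Since $u'\ge-a$, we have $-\psi'\ge-u'g(u)$ at all later points. Integrating to the right end gives
$$a_1-u_1^2>\tfrac32u_1^2+\tfrac92u_1^4/a_1 .$$
So $\frac52X+\frac92X^2<1$, which forces $X<3/11$. Hence $H^2<\frac{11}8H(y_0)^2<\Gamma^2H(y_0)^2$.

*Step 2: a barrier for $v>0$.* We show that, as long as $X\le2$, the orbit of Eqs. (10) stays outside the region
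$$\mathcal D=\{0<\tau\le2,\ X\ge X_e(\tau)\}.$$
It starts outside, because $X\to0$ as $y\to y_0$ while $\tau$ stays bounded away from zero. For $y_0=0$ this uses $t'(0)>0$.

The vector field $(\dot X,\dot\tau)$ equals
$$\sigma F_1+(1-\sigma)(3-\tau)\,(-X,\,4-\tau)+(0,r),$$
where $F_1$ is the field of the extremal profile. On the curve $X=X_e(\tau)$ the first term is tangent. The sum of the other two points strictly out of $\mathcal D$, since $X_e$ is increasing and $r>0$.

On the remaining boundary we have $\tau=2$ and $\frac12<X\le2$. There $\dot\tau=2+2\sigma(1-1/X)+r>0$, which again points outward.

*Step 3: comparison with the extremal profile.* We use a verification function, as in optimal control. Let $w=X(2+\tau)=(2v^2+vt)/a$, which vanishes at each finite end of the interval. The equations are affine in $\sigma$, so it suffices to check the two extreme values:
$$\begin{aligned}\sigma=1:&\quad\dot w=4+\tau+X(8-12\tau+2\tau^2)+Xr,&\dot J&=2-\tau,\\ \sigma=-2:&\quad\dot w=-8-2\tau+2X(1+\tau^2)+Xr,&\dot J&=-4-\tau .\end{aligned}\tag{29}$$
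Because $3\tau+\frac34(8-12\tau+2\tau^2)=\frac32(\tau-2)^2$, these imply
$$\dot J\le\tfrac12\dot w\qquad\text{whenever } X\le\tfrac34 .\tag{30}$$

Along the extremal profile, $w$ increases from $0$ to a value $w_*$. Define $\Phi(w)$ as the value of $J$ on that profile for $w\le w_*$, and as $J_*$ for $w\geq w_*$. This function is continuously differentiable, and Eqs. (15) and (30) give $0\le\Phi_w\le\frac12$. We claim that
$$\dot J\le\Phi_w\,\dot w\qquad\text{outside }\mathcal D.\tag{31}$$
The term $Xr$ only helps, so we drop it. For $\sigma=-2$, Eq. (31) follows from $0\le\Phi_w\le\frac12$. For $\sigma=1$ and $w\ge w_*$, a point outside $\mathcal D$ has $\tau\ge2$, so $\dot J\le0$.

For $\sigma=1$ and $w<w_*$, let $(X_0,\tau_0)$ be the point of the extremal profile with the same $w$. A point outside $\mathcal D$ then has $\tau\ge\tau_0$. At fixed $w$,
$$\Phi_w\dot w-\dot J=\Phi_w\Big[4+\tau+w\Big(2\tau-16+\frac{40}{2+\tau}\Big)\Big]-2+\tau .$$
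This is a convex function of $\tau$, and it vanishes at $\tau_0$. Its slope there, multiplied by the positive extremal value of $\dot w$, is
$$6-X_0\,\frac{48-32\tau_0+12\tau_0^2}{2+\tau_0}\ \ge\ \frac{3\,(40-28\tau_0+8\tau_0^2)}{10\,(2+\tau_0)}>0 .$$
Here we used $X_0\le3\tau_0/10$ and $12\tau_0^2\le24\tau_0$. This proves Eq. (31).

Consequently $J\le J(y_0)+\Phi(w)$ until $X$ first reaches 2. If it never does, claim (28) follows.

*Step 4: orbits that reach $X=2$.* Let this first happen at $y_2$. For $X\ge2/3$, Eqs. (10) give $\dot J+\dot X/X=2\sigma/X-3\le0$. Integrating from the last earlier point with $X=2/3$ gives
$$J(y_2)\le J(y_0)+J_*-\ln3 .$$
Beyond $y_2$ a cruder comparison is enough. Let
$$\Psi=\min\{w/2,\ (3+\tau)/4,\ 5/4\}.$$
We check that $J-\Psi$ never increases.

* If the first entry is the smallest, then $X\le3/4$ and Eq. (30) applies.
* If the second is the smallest, then $\tau\le2$ and $X\ge5/8$. In this range, $\dot\tau-4\dot J$ is at least $10-\frac{33}5\tau+\tau^2>0$ for $\sigma=1$, and at least $16+\tau+\tau^2$ for $\sigma=-2$.
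* If the third is the smallest, then $\tau\ge2$ and $\dot J\le0$.

We have $\Psi(y_2)\ge3/4$ and $\Psi\le5/4$, and $\Psi$ vanishes at the right end. So $J-J(y_0)$ is at most $J_*-\ln3+\frac12<J_*$ beyond $y_2$. At the right end it is at most $J_*-\ln3-\frac34<0$. This completes the proof of claim (28) and of statement 2.

## VI. Comments and conclusions

We have studied the splitting of the graviton zero mode in $f(R,T)+\alpha G$ gravity under the requirement of stability in all sectors. Raising the peaks above the center needs both a positive Gauss-Bonnet coupling and a varying $f_R$. With both present, stable split branes exist, even for a quadratic $f$ and a sine-Gordon source. Increasing $\alpha$ does not make the effect arbitrarily large: over all stable branes with $f_{RR}\neq0$, the supremum of $\max H/H(0)$ is the same number $\Gamma<5/4$ for every $\alpha>0$.

The bound does not involve the form of $f$ or $V$. It can therefore be used to test numerical solutions without computing their scalar spectrum, since a ratio above $5/4$ signals a violation of conditions (22).

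The results have definite limits. They concern reflection-symmetric branes and linear perturbations, and we have not classified exactly massless scalar modes. The bound applies to the zero mode (5) used in Ref. [5]. In the coordinate used in Ref. [9], the zero mode carries an extra factor $(b/a)^{1/4}$. The branes that approach $\Gamma$ are tuned, with $b/a$ small in the core.

Equations (4) and (21) also give the squared speeds along $y$ of the graviton and of the $f_R$ mode, $c_T^2=a/b$ and $c_S^2=2a/(3a-b)$. They obey $c_T^{-2}+2c_S^{-2}=3$, so one of them exceeds the speed of light wherever $\alpha A''\ne0$. It would be of interest to study the causal consequences of this, and to look for similar bounds for asymmetric branes and in cubic gravity.

## References

[1] L. Randall and R. Sundrum, Phys. Rev. Lett. **83**, 4690 (1999).

[2] O. DeWolfe, D. Z. Freedman, S. S. Gubser and A. Karch, Phys. Rev. D **62**, 046008 (2000).

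[3] T. Harko, F. S. N. Lobo, S. Nojiri and S. D. Odintsov, Phys. Rev. D **84**, 024020 (2011).

[4] J. L. Rosa, M. A. Marques, D. Bazeia and F. S. N. Lobo, *Thick branes in the scalar-tensor representation of $f(R,T)$ gravity*, arXiv:2105.06101.

[5] A. S. Lobão, J. L. Rosa and D. Bazeia, *Scalar-tensor representation to $f(R,T)$-brane with Gauss-Bonnet gravity*, arXiv:2303.12556.

[6] B.-M. Gu, Y.-P. Zhang, H. Yu and Y.-X. Liu, *Full linear perturbations and localization of gravity on $f(R,T)$ brane*, arXiv:1606.07169.

[7] F.-W. Chen, B.-M. Gu and Y.-X. Liu, *Stability of braneworlds with non-minimally coupled multi-scalar fields*, arXiv:1702.03497.

[8] M. Giovannini, *Thick branes and Gauss-Bonnet self-interactions*, arXiv:hep-th/0107233.

[9] N. Xu, J. Chen, Y.-P. Zhang and Y.-X. Liu, *Multi-kink brane in Gauss-Bonnet gravity*, arXiv:2201.10282.

[10] X.-Y. Pan, H. Guo, J.-X. Gong and H.-T. Jiang, *Two-scalar-field $f(R)$ thick branes, gravitational resonances and quasinormal modes*, arXiv:2606.31330.

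[11] Y.-P. E, H.-L. Jia and C.-C. Zhu, *Quasinormal modes of thick branes in $f(R,T)$ gravity*, arXiv:2610.35096.

[12] C. Teitelboim and J. Zanelli, Class. Quantum Grav. **4**, L125 (1987).

[13] T. Kobayashi, M. Yamaguchi and J. Yokoyama, Prog. Theor. Phys. **126**, 511 (2011).
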